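\documentclass{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{mainconj}{Conjecture}
\newcommand{\C}{\mathbb C}
\newcommand{\I}{\mathcal I}
\newcommand{\A}{\mathcal A}
\newcommand{\OO}{\mathcal O}
\newcommand{\BB}{\mathbb B}
\newcommand{\bB}{\mathbf B}
\newcommand{\Ca}{\mathsf C}
\newcommand{\PP}{\mathsf P}
\newcommand{\QQ}{\mathsf Q}
\newcommand{\al}{\alpha}
\newcommand{\e}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\Om}{\Omega}
\newcommand{\hf}{\tfrac12}
\DeclareMathOperator{\Sdet}{Sdet}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}

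\title{Orthosymplectic boundary states of supersymmetric spin chains
and the Gaudin superdeterminant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the overlaps of orthosymplectic integrable boundary states with the
regular Bethe eigenvectors of a rational $\mathfrak{gl}(m|2n)$ spin chain. The
quantum space may have infinite dimension, and its vacuum is assumed to be a
singlet for the symplectic nodes. The normalized square of the overlap is an
explicit product of Baxter polynomials times the superdeterminant of the Gaudin
matrix. For $\mathfrak{psu}(2,2|4)$ this is the formula predicted for the D3--D5
defect by Gombor--Bajnok and Kristjansen--M\"uller--Zarembo. We also prove the
transformation law of the superdeterminant under fermionic dualities, which the
latter authors found numerically.
\end{abstract}

\maketitle
\tableofcontents

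\section{Introduction}

Integrable spin chains carry special linear forms, called integrable boundary
states, whose values on Bethe eigenvectors are expected to factorize. These values
are the amplitudes of solvable quantum quenches and the one-point functions of
several defects in gauge theory. The first formula in terms of a ratio of Gaudin
determinants was proved in rank one by Brockmann, De Nardis, Wouters and Caux
\cite{BDWC14}, and Gombor \cite{G21} treated the orthogonal boundary states of
$\mathfrak{gl}(N)$ chains. The chain of $\mathcal N=4$ Yang--Mills theory is
supersymmetric, and for such chains the general formulas have remained conjectural.

In this paper we prove them for the boundary states attached to
$\mathfrak{osp}(m|2n)\subset\mathfrak{gl}(m|2n)$.

\subsection{A conjectural overlap formula for supersymmetric chains}\label{ss:setting}
Fix a grading $s\in\{\pm1\}^N$, and let $\C^N$ be the superspace whose basis vector
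$e_i$ is even if $s_i=1$ and odd otherwise. Let $\PP$ be the graded flip and
$R(t)=1+\PP/t$. A \emph{spin chain} is a superspace $V$ with an even monic polynomial
$T(t)\in(\End\C^N\otimes\End V)[t]$ and an even vector $\Om\ne0$ such that
\begin{equation}\label{RTT}
R_{12}(t-t')T_1(t)T_2(t')=T_2(t')T_1(t)R_{12}(t-t'),\qquad
T_{ij}(t)\Om=\delta_{ij}\la_i(t)\Om\quad(i\ge j).
\end{equation}
Tensor products of highest weight evaluation modules are examples. For a
\emph{node} $a\in\{1,\dots,N-1\}$ put
\[
\rho_a=\hf(s_{a+1}+\dots+s_N),\qquad
\al_a(u)=\la_a(u+\rho_a)/\la_{a+1}(u+\rho_a).
\]
The Cartan matrix $\Ca$ is symmetric and tridiagonal, with
$\Ca_{aa}=s_a+s_{a+1}$ and $\Ca_{a,a+1}=-s_{a+1}$.

A \emph{configuration} is a finite family $\mathbf u=(u_j)_{j\in\I}$ of complex
numbers, the roots, each placed at a node $a_j$. Let $M_a$ be the number of roots at
$a$, with $M_0=M_N=0$, and put
\[
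t_j=u_j+\rho_{a_j},\qquad
\s_{jk}=\frac{u_j-u_k+\Ca_{a_ja_k}/2}{u_j-u_k-\Ca_{a_ja_k}/2},\qquad
Y_j=\al_{a_j}(u_j)\prod_{k\ne j}\s_{kj},\qquad
G_{jk}=\frac{\partial\log Y_j}{\partial u_k},
\]
where $\s_{jk}=1$ if $\Ca_{a_ja_k}=0$. The Bethe equations are $Y_j=1$, and $G$ is the
Gaudin matrix. We call $\mathbf u$ \emph{regular} if $u_j-u_k\notin\{0,\pm1\}$ for
$j\neq k$ at the same node, $u_j-u_k\ne\pm\hf$ at adjacent nodes, and
$\la_{a_j}(t_j)\la_{a_j+1}(t_j)\ne0$. The nested Bethe vector $\BB(\mathbf u)\in V$ is
recalled in \S\ref{ss:bethe}. We write $\langle\,,\rangle$ for the contravariant
bilinear form on the submodule generated by $\Om$, with $\langle\Om,\Om\rangle=1$.

We call $\mathbf u$ \emph{symmetric} if the set of roots at each node is stable under
$u\mapsto-u$. This defines an involution $\iota$ of $\I$. If
$\al_a(u)\al_a(-u)=1$ for all $a$, then $G$ commutes with $\iota$. Let $G^\pm$ be its
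restriction to the $\pm1$-eigenspace, and put
\[
\Sdet G=\frac{\det G^+}{\det G^-},\qquad \QQ_a(x)=\prod_{\{u,-u\}}(u^2-x^2),
\]
the product being over the pairs of non-zero roots at $a$.

Now assume that the odd indices fall into disjoint pairs $\{b,b+1\}$. These nodes $b$
are \emph{black}, and the others are \emph{white}. Two black nodes are never
adjacent. The tensor
\[
\kappa=\sum_{s_i=1}e_i\otimes e_i+\sum_{b\text{ black}}(e_b\otimes e_{b+1}-e_{b+1}\otimes e_b)
\]
satisfies $\PP\kappa=\kappa$, and its stabilizer is $\mathfrak{osp}(m|2n)$. A
\emph{boundary state} is an even linear form $\Psi$ on $V$ with $\Psi(\Om)=1$ such
that, for some scalar function $\gamma$,
\begin{equation}\label{KT}
(1\otimes\Psi)\,T_1(t)T_2(-t)(\kappa\otimes v)=\gamma(t)\Psi(v)\kappa\qquad(v\in V).
\end{equation}
This is the graded form of the twisted $KT$-relation of \cite{G21}. We say that $V$
has a \emph{singlet vacuum} if $T_{b,b+1}(t)\Om=0$ and $\la_b=\la_{b+1}$ for every
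black $b$.

The one-loop $\mathfrak{psu}(2,2|4)$ chain of length $L$, in the alternating grading,
has a singlet vacuum and
\begin{equation}\label{psu}
s=(+,-,-,+,+,-,-,+),\qquad \al_4(u)=\Big(\frac{u+1/2}{u-1/2}\Big)^L,\qquad
\al_a=1\quad(a\ne4).
\end{equation}
A formula for the one-point functions of the D3--D5 defect was obtained from the
boundary bootstrap by Gombor--Bajnok \cite{GB20a,GB20b}; see also Komatsu--Wang
\cite{KW20}. Kristjansen, M\"uller and Zarembo wrote down its weak coupling limit in
\cite[(2.14)]{KMZ21}. Their rapidities are $\sqrt{-1}$ times ours. If the defect state
is characterized by \eqref{KT}, their formula reads as follows.

\begin{mainconj}\label{conj}
Let $\Psi$ be a boundary state of the chain \eqref{psu}. For the regular symmetric
solutions of the Bethe equations allowed by the selection rules,
\[
\frac{\Psi(\BB(\mathbf u))^2}{\langle\BB(\mathbf u),\BB(\mathbf u)\rangle}
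=\pm\frac{\QQ_1(0)\QQ_3(0)\QQ_4(0)\QQ_5(0)\QQ_7(0)}
{\QQ_2(0)\QQ_2(\hf)\QQ_4(\hf)\QQ_6(0)\QQ_6(\hf)}\,\Sdet G .
\]
\end{mainconj}

\subsection{Main result}
We prove the corresponding formula in every rank.

\begin{mainthm}[Theorem \ref{thm:main}]\label{thmA}
Let $V$ be a spin chain with a singlet vacuum and a boundary state $\Psi$. Then
$\al_a(u)\al_a(-u)=1$ for all $a$. Let $\mathbf u$ be a regular solution of the Bethe
equations. Then $\Psi(\BB(\mathbf u))=0$ unless
\begin{equation}\label{sel}
\mathbf u\text{ is symmetric},\qquad M_a\text{ is even for white }a,\qquad
2M_b=M_{b-1}+M_{b+1}\text{ for black }b.
\end{equation}
If \eqref{sel} holds and $\det G\ne0$, then
\begin{equation}\label{main}
\frac{\Psi(\BB(\mathbf u))^2}{\langle\BB(\mathbf u),\BB(\mathbf u)\rangle}
=\pm\prod_{a\ \mathrm{white}}\frac{\QQ_a(0)}{\QQ_a(\hf)^{\Ca_{aa}/2}}
\prod_{b\ \mathrm{black}}\frac1{\QQ_b(0)\QQ_b(\hf)}\;\Sdet G,
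\end{equation}
with a sign depending only on $s$ and the $M_a$. In particular
Conjecture \ref{conj} holds.
\end{mainthm}

The condition $\det G\neq0$ says exactly that the denominator on the left is
non-zero. Roots equal to zero at black nodes are allowed. For $n=0$, formula
\eqref{main} is Gombor's theorem, and its extension to superalgebras is listed as an
open problem in \cite{G21}. For $m=0$, it is the formula conjectured for symplectic
states in \cite{G23}. The later results \cite{G24,G25} on matrix product states
concern ordinary Lie algebras. Their supersymmetric extension is used in \cite{KS26}
as an observed pattern.

\subsection{The unnormalized overlap}
Theorem \ref{thmA} follows from a formula for the overlap itself, which needs no
hypothesis on $\det G$. Order the roots so that each pair $(u,-u)$ is consecutive,
and let $b_\I$ be the multiple of $\BB(\mathbf u)$ defined in \eqref{bI}.

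\begin{mainthm}[Theorem \ref{thm:overlap}]\label{thmB}
For a regular solution satisfying \eqref{sel},
\begin{equation}\label{ca}
\Psi(b_\I)=\pm\prod_a\prod_{(u,-u)}c_a(u)\cdot\det G^+,\qquad
c_a(u)=\begin{cases}u\,(u+\hf)^{-\Ca_{aa}/2}&a\text{ white},\\[2pt]
u^{-1}(u-\hf)^{-1}&a\text{ black},\end{cases}
\end{equation}
where the inner product is over the pairs of non-zero roots at $a$.
\end{mainthm}

\subsection{Fermionic dualities}
The same eigenvalue has one set of Bethe roots in each grading, and these sets are
related by dualities at the nodes with $\Ca_{aa}=0$. The transformation of $\Sdet G$
under such a duality was found numerically in \cite[(3.18)--(3.20), (3.24)]{KMZ21}. It
is used as a conjecture in \cite{CKSW26}. The next result holds in any grading; its
notation and non-degeneracy hypotheses are given in Section \ref{s:dual}.

\begin{mainthm}[Theorem \ref{thm:dual}]\label{thmC}
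Let $\tilde{\mathbf u}$ be the dual of a symmetric configuration $\mathbf u$ at a node
whose Bethe equation is $y(u)=1$. Then $\Sdet\tilde G/\Sdet G$ equals $-y'(0)$ if $0$
is a root of $\tilde{\mathbf u}$ at this node, $1/y'(0)$ if it is a root of
$\mathbf u$ at this node, and $1$ otherwise.
\end{mainthm}

\subsection{Proof of Theorem \ref{thmB}}
We collect the overlaps for all subsets of $\I$ into one element $S(\al)$ of a
deformed exterior algebra. It depends only on $\al=(\al_a)$, and the coproduct of Bethe
vectors makes $\al\mapsto S(\al)$ a cocycle on a commutative monoid. We show that such
a cocycle is determined, for our purposes, by its components with two white roots.
These can be computed in a single generalized Verma module.

The main difficulty is that the functions $\al_b$ at the black nodes are frozen to
$1$, and every superalgebra case has black nodes. We therefore introduce a degree
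measuring the excess of black roots, and realize $S(\al)$ as the top degree part of a
coboundary $Z^{-1}\al(Z)$. In this coboundary the $\al_b$ can again be varied freely.

The use of the $KT$-relation together with the coproduct is due to Gombor--Pozsgay
\cite{GP21} and Gombor \cite{G21}. We evaluate the coboundary by Korepin's induction
\cite{K82}, first applied to overlaps by Jiang--Pozsgay \cite{JP20}. The constant of
integration is fixed by noting that a form which kills the non-symmetric eigenvectors
must vanish where they meet a symmetric one. The same principle underlies the linear
form lemma for congruence modules in \cite{Hi99,TU22,R26}.

\subsection{Comments}
As an example, take four vector representations with $s=(+,-,-)$. Take the roots
$\pm u$ with $u^2=-1/12$ at the first node, and the root $0$ at the second. Then
$\Sdet G=-8$ and \eqref{main} gives $\pm2/3$. This agrees with the explicit two-fermion
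wave function, for which the ratio is $4/6$.

Our results concern solutions of \eqref{KT}. We do not prove that the state defined by
Feynman diagrams satisfies this relation, and we do not classify the irreducible
modules that have a boundary state. Lemma \ref{lem:test} constructs boundary states on
modules with the highest weight \eqref{psu}, and by Lemma \ref{lem:unique} the overlaps
do not depend on the module. Singular solutions, matrix product states and untwisted
boundary states are not treated.

\subsection{Outline}
Section \ref{s:bethe} proves the coproduct formula in an arbitrary grading. Section
\ref{s:cocycle} contains the two results on cocycles and applies them to the norm.
Section \ref{s:overlap} proves Theorems \ref{thmB} and \ref{thmA}, and Section
\ref{s:dual} proves Theorem \ref{thmC}.

\subsection{Notation}
All tensor products follow the Koszul sign rule. We put $f_i(t,t')=1+s_i/(t-t')$. The
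set $\I$ is ordered so that $a_j$ is non-decreasing. An index $j$ is odd ($|j|=1$) if
$\Ca_{a_ja_j}=0$, and even otherwise. The tensor product of two spin chains has
$T=T'T''$, so that $\al_a=\al_a'\al_a''$.

\section{Bethe vectors and the coproduct formula}\label{s:bethe}

In this section the grading is arbitrary, and the roots are independent variables.

\subsection{Nested Bethe vectors}\label{ss:bethe}
For the recursion we allow $T$ to be rational and $\Om$ to have either parity. Write
$\C^N=\C e_1\oplus W$ and
$T=\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)$. Let $V_0$ be the subspace
generated from $\Om$ by the entries of $D$. On $V_0$ one has $C=0$ and $A=\la_1$. Let
$1,\dots,M$ be the indices at the first node. The \emph{nested chain} is
\[
\tilde V=W^{\otimes M}\otimes V_0,\qquad
\tilde T_0(t)=D_0(t)R_{0M}(t-t_M)\cdots R_{01}(t-t_1),\qquad
\tilde\Om=e_2^{\otimes M}\otimes\Om .
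\]
It has $\tilde\la_2(t)=\la_2(t)\prod_kf_2(t,t_k)$ and $\tilde\la_i=\la_i$ for $i>2$.
The Bethe vector is
\[
\BB_V=B_1(t_1)\cdots B_M(t_M)\,\BB_{\tilde V},
\]
where $\BB_{\tilde V}$ is formed with the remaining roots, and $\BB_V=\Om$ if $N=1$. See
\cite{BR08,Lu22}. It is holomorphic at regular configurations. By \eqref{RTT},
reordering the roots at one node multiplies it by a non-zero scalar. On a solution of
the Bethe equations it is zero or an eigenvector of the transfer matrix, but we shall
not use this.

\subsection{The coproduct formula}
Let $\A$ be the superalgebra over the rational functions of $\mathbf u$ with generators
$x_j$ of parity $|j|$ and relations
\begin{equation}\label{alg}
x_j^2=0,\qquad x_jx_k=(-1)^{|j||k|}\s_{jk}\,x_kx_j .
\end{equation}
The increasing products $x_I$, $I\subset\I$, form a basis. The highest weight acts on
$\A$ by the automorphism $\al:x_j\mapsto\al_{a_j}(u_j)x_j$. For $i\neq j$ and $a=a_i$ put
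\[
\varphi_{ij}=\begin{cases}
f_{a+1}(t_i,t_j)&a_j=a,\ i<j,\\
f_a(t_i,t_j)&a_j=a,\ i>j,\\
f_{a+1}(t_j,t_i)&a_j=a+1,\\
1&\text{otherwise}.\end{cases}
\]
Then $\varphi_{ij}/\varphi_{ji}=\s_{ij}$. Define
\begin{equation}\label{bI}
b_I=\frac{\BB_V((u_i)_{i\in I})}
{\prod_{i\in I}\la_{a_i+1}(t_i)\prod_{i<j\in I}\varphi_{ij}},\qquad
\bB_V=\sum_{I\subset\I}b_I\,x_I\in V\otimes\A .
\end{equation}
The signs are fixed as follows. The recursion naturally produces an even element of
the tensor product of $V$ with the lines $\mathrm{Hom}(\C e_{a_i+1},\C e_{a_i})$, and we
identify the $i$-th line with $\C x_i$. The even element $\bB_V$ does not change when
$T$ is multiplied by a scalar polynomial.

The following formula is known for $\mathfrak{gl}(N)$ \cite{TV13} and for the
distinguished grading \cite{HLPRS17}. We give a proof that covers all gradings.

\begin{prop}\label{prop:coprod}
One has $\bB_{V'\otimes V''}=\bB_{V'}\cdot\al'(\bB_{V''})$.
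\end{prop}

\begin{proof}
By \eqref{alg} and \eqref{bI}, the claim is that
\begin{equation}\label{cop}
\BB_{V'\otimes V''}=\sum_{I\sqcup J}\pm\prod_{j\in J}\la'_{a_j}(t_j)
\prod_{i\in I}\la''_{a_i+1}(t_i)\prod_{i\in I,\,j\in J}\varphi_{ij}\;
\BB_{V'}(\mathbf u_I)\otimes\BB_{V''}(\mathbf u_J),
\end{equation}
with Koszul signs. We argue by induction on $N$. Until the last paragraph, $I\sqcup J$
is a partition of $\{1,\dots,M\}$. Write $T_I$ for the increasing product of the
$T_i(t_i)$, $i\in I$, and put $\mathbb T=T_1\cdots T_M$. Let $R_I^-$ and $R_I^+$ be the
products of the $R_{ij}(t_i-t_j)$, $i\in I$, $j\in J$, over $i>j$ and over $i<j$
respectively, ordered so that
\[
\mathbb T R_I^-=R_I^-T_IT_J,\qquad R_I^+\mathbb T=T_JT_IR_I^+ .
\]
Let $\pi_I$ project $(\C^N)^{\otimes M}$ onto the tensors with a vector of $W$ at the
positions $I$ and $e_1$ at the positions $J$. We claim that
\begin{equation}\label{orth}
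\pi_{I'}R^+_{I'}R^-_I\pi_I=\delta_{II'}\pi_I .
\end{equation}
This is clear if $|I|\ne|I'|$. If $|I|=|I'|$ and $I\ne I'$, choose $k\in I\cap J'$. Up to
a scalar, $R^+_{I'}R_I^-$ is the product of $R$-matrices that changes the order $(I,J)$
into $(J',I')$. Reordering within $I$ or within $J'$ commutes with $\pi_I$ or $\pi_{I'}$
respectively, so we may put $k$ first in both orders. The $k$-th factor is then
untouched. It lies in $W$ at the source and in $\C e_1$ at the target, so the result is
zero. If $I=I'$, the factors $i\in I$ cross the whole of $J$ one after another. The first
one meets only copies of $e_1$. If a flip occurs, it therefore ends as $e_1$ and is
killed by $\pi_I$. Only the identity terms remain, and the same then holds for the next
factors. This proves \eqref{orth}, and hence $\sum_IR_I^-\pi_IR_I^+=1$.

Insert this sum between $\mathbb T'$ and $\mathbb T''$. On
$W^{\otimes M}\otimes V_0'\otimes V_0''$ we obtain
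\[
B_1\cdots B_M=\sum_{I\sqcup J}\ \prod_{j\in J}\la_1'(t_j)
\prod_{\substack{i\in I,\,j\in J\\ i>j}}f_1(t_i,t_j)\;B'_I\,B''_J\,D''_IR_I^+ .
\]
On $V_0'\otimes V_0''$ one has $D=D'D''$. By \eqref{RTT} and the Yang--Baxter equation,
$D''_IR_I^+$ intertwines the nested chain of $V'\otimes V''$ with the tensor product of
the nested chains of $(V',I)$ and $(V'',J)$. It multiplies the vacuum by
$\prod_{i\in I}\la_2''(t_i)\prod_{i<j}f_2(t_i,t_j)$, where $i\in I$ and $j\in J$ in the
second product. It therefore sends one Bethe vector to this multiple of the other.

Now apply \eqref{cop} to the tensor product of the nested chains. The factors
$\varphi_{ij}$ with $a_i=1$ and $a_j=2$ come from $\tilde\la_2'(t_j)$.
\end{proof}

\section{Cocycles and Gaudin determinants}\label{s:cocycle}

This section is independent of spin chains until \S\ref{ss:norm}. Let $\OO$ be the ring
of germs of holomorphic functions at a point $o$ of a complex manifold. Let $\I$ be a
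finite set with parities, and let $\s_{jk}\in\OO^\times$ satisfy $\s_{jk}\s_{kj}=1$.
Define the $\OO$-algebra $\A$ by \eqref{alg}. A \emph{weight}
$\al\in(\OO^\times)^\I$ acts by $x_j\mapsto\al_jx_j$, and we put
$Y_j=\al_j\prod_{k\ne j}\s_{kj}$. A set used as a subscript of $\al$, $Y$ or $\s$
denotes a product over that set.

We are also given disjoint non-empty subsets $P\subset\I$, called \emph{blocks}, such
that each $x_P$ is even. Each block comes with $c_P,\e_P\in\OO$. We assume that the
$\e_P$ vanish at $o$, that their differentials at $o$ are independent, and that
\begin{equation}\label{commute}
\s_{PP'}\equiv1\pmod{(\e_P,\e_{P'})}\qquad(P\ne P').
\end{equation}
A weight is \emph{balanced} if $\al_P\equiv1\pmod{\e_P}$ for all $P$. We order $\I$ so
that the blocks are intervals, and write $\tr$ for the coefficient of $x_\I$. At a point
where all $Y_j=1$, one has $\al_J=\s_{J,\I\setminus J}$ for all $J$. Hence at such a point
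\begin{equation}\label{trace}
\tr(F\cdot\al(F'))=\tr(F'F)\qquad\text{for even }F,F'.
\end{equation}

\subsection{The value of a coboundary}

\begin{definition}
An even element $Z=\sum_IZ_Ix_I$ with $Z_\emptyset=1$ is \emph{admissible} if
$Z_I\prod_{P\subset I}\e_P\in\OO$ for all $I$, and if for every block $P$ the element
$(1-c_Px_P/\e_P)Z$ has no pole along $\e_P=0$.
\end{definition}

Suppose that $\al$ is balanced and that the blocks cover $\I$. By \eqref{commute},
$Y_P-1$ lies in the ideal generated by all the $\e_{P'}$. We can thus define a matrix $H$
by $dY_P=\sum_{P'}H_{PP'}\,d\e_{P'}$ at $o$.

\begin{prop}\label{prop:value}
Let $Z$ be admissible and $\al$ balanced. Then $S^Z(\al)=Z^{-1}\al(Z)$ lies in $\A$. If
$Y_j(o)=1$ for all $j$, then
\[
\tr S^Z(\al)(o)=\begin{cases}\prod_Pc_P(o)\cdot\det H&\text{if the blocks cover }\I,\\
0&\text{otherwise.}\end{cases}
\]
\end{prop}

\begin{proof}
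Fix $P$ and write $Z=(1+c_Px_P/\e_P)Z'$, where $Z'$ has no pole along $\e_P=0$. Then
\begin{equation}\label{local}
S^Z(\al)=Z'^{-1}\Big(1+c_P\frac{\al_P-1}{\e_P}\,x_P\Big)\al(Z')
\end{equation}
has no pole along $\e_P=0$. This proves the first assertion.

We prove the second by induction on the number of blocks. With no blocks it is trivial
for $\I=\emptyset$, and follows from \eqref{trace} otherwise. Choose $j_P\in P$ for each
$P$. For $\xi=(\xi_P)$, let $\al^\xi$ be obtained by multiplying each $\al_{j_P}$ by
$1+\xi_P\e_P$. This weight is balanced and has the same value at $o$ as $\al$. It has
$H+\mathrm{diag}(\xi)$ in place of $H$. We compare the two sides as polynomials in $\xi$.

\emph{They have the same derivatives.} Let $Z^*$ be the part of $Z$ involving $x_{j_P}$,
and let $Z_0$ be the part involving no $x_j$ with $j\in P$. Then $x_PZ^*=0$, and
$\e_PZ^*=c_Px_PZ_0$ on $\e_P=0$. Hence on this hypersurface
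\[
\frac{\partial S^Z(\al^\xi)}{\partial\xi_P}=Z'^{-1}\al^\xi(\e_PZ^*)
=c_PZ_0^{-1}x_P\,\al^\xi(Z_0)=c_PZ_0^{-1}\al'(Z_0)\,x_P,\qquad
\al'_k=\al_k^\xi\,\s_{Pk}.
\]
For the set $\I\setminus P$ and the ring $\OO/(\e_P)$, the element $Z_0$ is admissible
and $\al'$ is balanced, by \eqref{commute}. The functions $Y_k$ of $\al'$ are the
restrictions of those of $\al^\xi$. By induction, the derivative of the left side is $0$
if the blocks do not cover $\I$. If they do, it is $\prod c_{P'}(o)$ times the principal
minor of $H+\mathrm{diag}(\xi)$ omitting $P$, as required.

\emph{They have a common zero.} Choose a curve through $o$ whose tangent vector $\delta$
satisfies $d\e_P(\delta)\ne0$ for all $P$, and put
$\xi_P^*=-dY_P(\delta)/d\e_P(\delta)$. If the blocks cover $\I$, then
$H+\mathrm{diag}(\xi^*)$ kills the vector $(d\e_P(\delta))_P$. So the right side
vanishes at $\xi^*$ in both cases.

Let $w\in(\C^\times)^\I$ satisfy $w_P=1$ for all $P$. The weight $w\al^\xi$ is balanced.
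Thus $S^Z(w\al^\xi)$, which is a Laurent polynomial in $w$ and a polynomial in $\xi$, has
coefficients in $\A$. At a point of the curve near $o$ and different from it, there is a
unique $(w,\xi)$ for which $w\al^\xi$ satisfies all the equations $Y_j=1$. In terms of
the functions $Y_j$ of $\al$, it is given by $\xi_P=(Y_P^{-1}-1)/\e_P$ and by
$w_j=Y_j^{-1}$ for $j$ different from the $j_P$. At this point \eqref{trace} gives
$\tr S^Z(w\al^\xi)=\tr1=0$. As the point tends to $o$, the pair $(w,\xi)$ tends to
$(1,\xi^*)$. So the left side also vanishes at $\xi^*$.
\end{proof}

\subsection{Rigidity of cocycles}
Suppose now that $\I=\I_\circ\sqcup\I_\bullet$, that each block lies in one of the two
parts, and that the blocks in $\I_\circ$ have two elements. Give each $x_j$ an integer
degree. An element has \emph{negative degree} if all its monomials do. For
$I\subset\I_\circ$, let $F[I]$ be the part of $F$ formed by the monomials $x_J$ with
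$J\cap\I_\circ=I$.

\begin{prop}\label{prop:rigid}
Let $\Gamma$ be a commutative monoid acting through balanced weights equal to $1$ on
$\I_\bullet$. Let $S:\Gamma\to\A$ take even values of degree $0$ and satisfy
$S(\al\beta)=S(\al)\cdot\al(S(\beta))$. Let $Z^\bullet$ be admissible for $\I_\bullet$.
Assume:
\begin{enumerate}
\item $S(\al)[\emptyset]=1$ and $S(\al)[\{j\}]=0$ for all $\al$ and all $j\in\I_\circ$;
\item if $I\subset\I_\circ$ is non-empty and is not a block, the functions $\al_I-1$,
$\al\in\Gamma$, have no common prime factor in $\OO$;
\item for each block $P\subset\I_\circ$ there is $\al\in\Gamma$ such that
$X=(\al_P-1)/\e_P$ is a unit and the restriction of
$S(\al)[P]-c_PX(Z^\bullet)^{-1}x_PZ^\bullet$ to $\e_P=0$ has negative degree.
\end{enumerate}
Then there is an admissible $Z$ such that $S^Z(\al)-S(\al)$ has negative degree for
every $\al\in\Gamma$.
\end{prop}

\begin{proof}
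We first extend $Z^\bullet$ to an admissible $Z$. In terms of
$F_J=Z_J\prod_{P\subset J}\e_P$, admissibility means that $F_J\in\OO$ and
\[
F_Jx_J\equiv c_Px_PF_{J\setminus P}\,x_{J\setminus P}\pmod{\e_P}\qquad(P\subset J).
\]
Choose $F_J$ for $J\not\subset\I_\bullet$ by induction on $|J|$. By \eqref{commute}, the
conditions for $P$ and $P'$ agree modulo $(\e_P,\e_{P'})$. As the $\e_P$ are part of a
coordinate system, there is a common solution. We take $F_J=0$ when all the
$F_{J\setminus P}$ vanish, in particular when $J$ contains no block. Then $Z$ is even,
$Z[\emptyset]=Z^\bullet$ and $Z[\{j\}]=0$. So $S^Z(\al)[I]=S(\al)[I]$ for $|I|\le1$.

We now correct $Z$, treating the sets $I\subset\I_\circ$ with $|I|\ge2$ in order of
increasing size. Let $\Delta(\al)$ be the part of $(S^Z(\al)-S(\al))[I]$ of degree
$\ge0$. Both $S$ and $S^Z$ are cocycles. On the proper subsets of $I$, the components of
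$S^Z$ have degree $\le0$, and their parts of degree $0$ are the components of $S$. Hence
$\Delta(\al\beta)=\Delta(\al)+\al_I\Delta(\beta)$. Since $\Gamma$ is commutative,
\[
(\al_I-1)\Delta(\beta)=(\beta_I-1)\Delta(\al).
\]
Thus $\Delta(\al)=(\al_I-1)U$ for an even meromorphic element $U=U[I]$ independent of
$\al$. If $I$ is not a block, then $U\in\A$ by (2). If $I=P$ is a block, take $\al$ as in
(3). By \eqref{local},
\[
S^Z(\al)[P]=(\al_P-1)(Z^\bullet)^{-1}Z'[P]+c_PX(Z^\bullet)^{-1}x_PZ^\bullet .
\]
So $\Delta(\al)$ vanishes on $\e_P=0$, and again $U\in\A$.

Replace $Z$ by $Z(1-U)$, which is still admissible. This subtracts $(\al_I-1)U$ from
$S^Z(\al)[I]$. It changes the components of $Z$ and $S^Z$ only for sets containing $I$.
After finitely many steps we obtain the required element.
\end{proof}

\subsection{The norm}\label{ss:norm}
We return to spin chains. The next formula is due to Korepin \cite{K82} in rank one, and
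to Hutsalyuk, Liashyk, Pakuliak, Ragoucy and Slavnov \cite{HLPRS18} in the distinguished
grading. We need it in any grading.

\begin{prop}\label{prop:norm}
At a regular solution of the Bethe equations,
$\langle b_\I,b_\I\rangle=\pm\prod_{j<k}\s_{kj}\cdot\det G$, with a sign depending only
on $s$ and the $M_a$.
\end{prop}

\begin{proof}
Take a second copy $\bar{\mathbf u}$ of the variables, and let $o$ be the point where
both copies equal the given solution. Put
\[
\mathcal N(\al)=\langle\bB_V(\bar{\mathbf u}),\bB_V(\mathbf u)\rangle
\in\A(\bar{\mathbf u})^{\mathrm{op}}\otimes\A(\mathbf u).
\]
This depends only on $\al=(\al_a)$, because the contravariant form is determined by the
highest weight. The algebra is of type \eqref{alg} for the set $\bar\I\sqcup\I$, with
$\s_{\bar j\bar k}=\s_{kj}(\bar{\mathbf u})$ and $\s_{\bar jk}=1$.

The supertransposition of $T$ reverses the coproduct. The contravariant form for
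$\al'\al''$ can therefore be computed by pairing $V''\otimes V'$ with $V'\otimes V''$
factor by factor. Proposition \ref{prop:coprod} gives
\[
\mathcal N(\al'\al'')=(\al''\otimes1)\mathcal N(\al')\cdot(1\otimes\al')\mathcal N(\al'').
\]
So $S(\al)=(\al^{-1}\otimes1)\mathcal N(\al)$ is a cocycle for the weights
$\al^{-1}\otimes\al$.

Take the blocks $P=\{\bar j,j\}$ with $\e_P=u_j-\bar u_j$. Take
$\I_\bullet=\emptyset$ and all degrees zero. Let $\Gamma$ consist of the $\al$ of the
chains for which the given configuration is regular. Condition (1) holds for weight
reasons. Evaluation Verma modules realize $\al_a(u)=(u-z')/(u-z)$ at any one node, with
generic $z,z'$, and $1$ at the other nodes. If $I$ is not a union of blocks, one of these
has $\al_I(o)\ne1$. If $I$ is a union of at least two blocks, two of them give functions
$\al_I-1$ with independent differentials at $o$. This gives (2). By \eqref{RTT},
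\[
\langle b_j(\bar u_j),b_j(u_j)\rangle
=\pm\frac{\al_{a_j}(u_j)-\al_{a_j}(\bar u_j)}{u_j-\bar u_j},
\]
which gives (3) with $c_P=\pm1$.

Here $Y_{\bar j}=Y_j(\bar{\mathbf u})^{-1}$, so $H=G$. By Propositions \ref{prop:rigid}
and \ref{prop:value}, the top component of $S(\al)$ at $o$ is
$\pm\det G\prod_Px_P$. Because of the opposite product,
$\prod_Px_P=\pm\prod_{j<k}\s_{kj}\cdot x_\I\otimes x_\I$. Finally, the Bethe equations
give $\prod_j\al_{a_j}(u_j)=1$.
\end{proof}

\section{The overlap formula for orthosymplectic boundary states}\label{s:overlap}

In this section all chains have a singlet vacuum. We attach a cocycle to boundary
states, compute its components with two white roots, and apply Section \ref{s:cocycle}.

\subsection{The overlap cocycle}

\begin{lemma}\label{lem:unique}
If $\Psi$ is a boundary state, then $S(\al)=\sum_I\Psi(b_I)x_I$ depends only on $\al$. It
satisfies $S(\al'\al'')=S(\al')\cdot\al'(S(\al''))$. Moreover $\Psi(b_I)=0$ unless the
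numbers of roots of $I$ satisfy the last two conditions in \eqref{sel}.
\end{lemma}

\begin{proof}
After multiplying by scalar polynomials, two chains with the same $\al$ have the same
$\la_i$. Call \emph{cells} the sets $\{i\}$ with $s_i=1$ and $\{b,b+1\}$ with $b$ black.
If the cell of $i$ does not precede that of $j$, then
$T_{ij}(t)\Om=\delta_{ij}\la_i(t)\Om$. These pairs $(i,j)$ define a parabolic subalgebra
$\mathfrak p$ of $\mathfrak g=\mathfrak{gl}(m|2n)$. The component of \eqref{KT} in the
last cell, for $v=\Om$, gives $\gamma(t)=\la_N(t)\la_N(-t)$.

Let $\mathcal Y$ be the super Yangian, acting through
$t^{-\deg T}T(t)=1+\sum_rT^{(r)}t^{-r}$. Filter it by $\deg T^{(r)}=r-1$. Its graded
algebra is a quotient of $U(\mathfrak g[z])$. The coefficient of $t^{-r}$ in the
normalized series $T_1(t)T_2(-t)\kappa$ has leading term
$(T_1^{(r)}+(-1)^rT_2^{(r)})\kappa$. The components of these terms span the twisted
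current subalgebra $\hat{\mathfrak k}$ of $\mathfrak g[z]$ defined by $\kappa$.
Transposition with respect to $\kappa$ exchanges $\mathfrak p$ with the opposite
parabolic, so $\mathfrak g[z]=\hat{\mathfrak k}+\mathfrak p[z]$. By induction on the
filtration, $\mathcal Y$ is spanned by products $yy'$, where $y$ is a monomial in the
coefficients of $T_1(t)T_2(-t)\kappa$ and $y'$ is a monomial in the generators belonging
to $\mathfrak p$. The number $\Psi(yy'\Om)$ is determined by $\gamma$ and the $\la_i$.
This proves the first assertion.

Since $T_1T_2=T'_1T'_2T''_1T''_2$, a tensor product of boundary states is a boundary
state. The cocycle relation then follows from Proposition \ref{prop:coprod}.

Let $g$ be a diagonal matrix fixing $\kappa$. Then $gTg^{-1}$ has the same $\la_i$ and the
same boundary state, while its Bethe vectors are multiplied by
$\prod_a(g_a/g_{a+1})^{M_a}$. By the first assertion, the overlap vanishes unless this
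factor is $1$. For white $a$, take $g_i=1$ for $i\le a$ and $g_i=-1$ for $i>a$. For black
$b$, take $g_b=g_{b+1}^{-1}$ arbitrary and the other entries equal to $1$.
\end{proof}

Let $\I_\circ$ and $\I_\bullet$ be the sets of indices at white and at black nodes. Give
$x_j$ degree $2$ if $a_j$ is black, and otherwise minus the number of black neighbours of
$a_j$. By the lemma, $S(\al)$ is even of degree $0$ and satisfies condition (1) of
Proposition \ref{prop:rigid}.

\subsection{A family of test modules}
Fix a white node $a$ and $h\in\C$. Write $\C^N=W_1\oplus W_2$, where $W_1$ is spanned by
$e_1,\dots,e_a$ and $W_2$ by the other basis vectors. Accordingly
$\kappa=\kappa_1+\kappa_2$. Let $E$ be the matrix of generators of $\mathfrak g$, with
$[E_1,E_2]=(E_2-E_1)\PP$. In this subsection and the next, $B$ and $C$ denote its blocks
$W_2\to W_1$ and $W_1\to W_2$. Let $V_{a,h}$ be the generalized Verma module generated by
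$\Om$, where $C\Om=0$ and the two diagonal blocks of $E$ act on $\Om$ by the scalar
matrices $h$ and $0$. It is a spin chain with
\[
T(t)=t-z+E,\qquad z=\rho_a+h/2,\qquad \al_a(u)=\frac{u+h/2}{u-h/2},
\]
and with $\al_{a'}=1$ for $a'\ne a$. Let $\eta$ be the bilinear form on $W_2$ defined by
$(1\otimes\eta)(\kappa_2\otimes w)=w$. Then $\eta(\kappa_2)$ is the superdimension
$2\rho_a$ of $W_2$.

\begin{lemma}\label{lem:test}
The chain $V_{a,h}$ has a boundary state $\Psi$. As maps
$W_2^{\otimes2}\to W_1^{\otimes2}$,
\begin{equation}\label{BB}
\Psi(B_1B_2\Om)=h\,\kappa_1\circ\eta .
\end{equation}
\end{lemma}

\begin{proof}
The components of $(E_1-E_2)\kappa$ span the stabilizer $\mathfrak k$ of $\kappa$. Let
$\mathfrak q$ be the inducing parabolic. Then $\mathfrak g=\mathfrak k+\mathfrak q$, and
the inducing character vanishes on
$\mathfrak k\cap\mathfrak q=\mathfrak{osp}(W_1)\oplus\mathfrak{osp}(W_2)$. So $V_{a,h}$ is
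induced, as a $\mathfrak k$-module, from the trivial character of
$\mathfrak k\cap\mathfrak q$. It has a unique $\mathfrak k$-invariant form $\Psi$ with
$\Psi(\Om)=1$.

The $W_1\otimes W_2$ component of the invariance reads
$\Psi B_1\kappa_2=\Psi C_2\kappa_1$. Applied to $\Om$, it gives $\Psi(B\Om)=0$. The
commutation relation gives $C_2B_3\Om=h\PP_{23}\Om$ on $W_1\otimes W_2$. Applying the
invariance to $B_3\Om$, we get
\[
\Psi(B_1B_3\Om)(\kappa_2\otimes w)=h\,\PP_{23}(\kappa_1\otimes w)\qquad(w\in W_2),
\]
which is \eqref{BB}.

The span of the components of $T_1(t)T_2(-t)\kappa-\gamma(t)\kappa$ is stable under
brackets with $\mathfrak k$, and $V_{a,h}=U(\mathfrak k)\Om$. So it suffices to check
\eqref{KT} for $v=\Om$. By the above, its left side is
\[
\big((h-z)^2-t^2+2h\rho_a\big)\kappa_1+(z^2-t^2)\kappa_2 .
\]
The two coefficients agree by the choice of $z$.
\end{proof}

\subsection{Two white roots}
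Let $P$ consist of two consecutive indices at the white node $a$, with roots $u_1,u_2$.
We work on the locus $u_1=-u_2=u$, and put
\[
\omega(v)=\frac{(v-\hf)^2-u^2}{(v+\hf)^2-u^2},\qquad
d(v)=\frac{\omega(v)-1}{v}=\frac{-2}{(v+\hf)^2-u^2}.
\]
If $b$ is a black neighbour of $a$, then $\Ca_{ab}=1$. Hence
$x_Px_k=\omega(u_k)x_kx_P$ when $a_k=b$. Put $\Theta_b=\sum_{a_k=b}d(u_k)x_k$.

\begin{lemma}\label{lem:two}
For the chain $V_{a,h}$ one has, on this locus,
\[
S(\al)[P]=\pm c_a(u)\,(\log\al_a)'(u)\prod_{b}\Theta_b\cdot x_P ,
\]
where $b$ runs over the black neighbours of $a$, and the sign depends only on $s$ and $a$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:unique}, the contributing sets have exactly one root at each black
neighbour of $a$ and no other black root. We denote the shifted root by $t_0$ at the node
$a-1$ and by $t_3$ at the node $a+1$. We claim that the Bethe vector, divided by
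$\la_a(t_0)$ and $\la_{a+2}(t_3)$ when these roots are present, is
$\ell\,B_1B_2(r\otimes\Om)$. Here $\ell=\langle a,a|$ if $a-1$ is not a black node, and
$r=|a+1,a+1\rangle$ if $a+1$ is not a black node. Otherwise
\begin{align*}
\ell&=\langle a-1,a,a|\,R_{10}(t_1-t_0)R_{20}(t_2-t_0)\,|a\rangle_0,\\
r&={}_3\langle a+1|\,R_{32}(t_3-t_2)R_{31}(t_3-t_1)\,|a+1,a+1,a+2\rangle .
\end{align*}
The formula for $r$ is the definition of the nested vector, because the $W_2$ block acts
on the vacuum by a scalar. For $\ell$, use the consequence
$T_0T_1R_{10}T_2R_{20}=R_{10}R_{20}T_1T_2T_0$ of \eqref{RTT}, together with
$T_0(e_a\otimes\Om)=\la_a(t_0)\,e_a\otimes\Om$.

By \eqref{BB}, the overlap is $h\,\ell(\kappa_1)\eta(r)$. Dividing $h$ by the
normalizing factors of $P$ in \eqref{bI} gives
\[
\frac{h}{h^2/4-u^2}\cdot\frac1{f_{a+1}(u,-u)}
=(\log\al_a)'(u)\cdot\frac u{u+s_{a+1}/2}.
\]
A side with no black neighbour contributes $1$. On a black cell, $\PP$ is minus the
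ordinary flip. Number the basis of the cell by $1,2$, and let $w_k=t_3-t_k$. Then
\[
r=-\frac1{w_2}|1,2\rangle-\frac1{w_1}\Big(1-\frac1{w_2}\Big)|2,1\rangle,\qquad
\eta(r)=\pm\frac{w_1-w_2+1}{w_1w_2}.
\]
The same computation gives the same expression for $\ell(\kappa_1)$, with $w_k=t_k-t_0$.
In both cases the additional factors $\varphi$ in \eqref{bI} have product
$(w_1-1)(w_2-1)/(w_1w_2)$. Let $v$ be the unshifted black root. Then $w_k=u_k-v+\hf$ on
the left and $w_k=v-u_k+\hf$ on the right. So the two sides contribute respectively
\[
\pm\frac{2u+1}{(v+\hf)^2-u^2}=\pm(u+\hf)\,d(v),\qquad
\pm\frac{2u-1}{(v-\hf)^2-u^2}=\pm(u-\hf)\,\frac{d(v)}{\omega(v)} .
\]
The factor $\omega(v)^{-1}$ disappears when the generator at $a+1$ is moved to the left
of $x_P$. Finally, $a-1$ is black exactly when $s_a=-1$, and $a+1$ is black exactly when
$s_{a+1}=-1$. In each of the four cases, the factors $u/(u+s_{a+1}/2)$ and $u\pm\hf$
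multiply to $u(u+\hf)^{-\Ca_{aa}/2}$.
\end{proof}

\begin{lemma}\label{lem:sym}
If a chain has a boundary state, then $\al_a(u)\al_a(-u)=1$ for all $a$.
\end{lemma}

\begin{proof}
This is clear for black $a$. For white $a$, let $\I$ consist of $P$ and one index at each
black neighbour of $a$. Let $\beta$ come from $V_{a,h}$ with $h\ne0$. The relation
$S(\al\beta)=S(\beta\al)$ and condition (1) give
$(\al_P-1)S(\beta)[P]=(\beta_P-1)S(\al)[P]$. At a generic point of $u_1+u_2=0$ the right
side vanishes, while $S(\beta)[P]\ne0$ by Lemma \ref{lem:two}.
\end{proof}

\subsection{The black nodes}
Let $b$ be black, and put $f(v,v')=1-1/(v-v')$. For a set $I$ of indices at $b$, put
$\hat x_I=x_I/\prod_{k<l}f(u_k,u_l)$. For disjoint $I,J$ one has
$\hat x_I\hat x_J=\prod_{k\in I,l\in J}f(u_k,u_l)\,\hat x_{I\cup J}$. Define
\[
Z^b=\sum_I\ \prod_{k\in I}\frac1{u_k}\prod_{k<l\in I}\frac{u_k+u_l+1}{u_k+u_l}\ \hat x_I,
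\qquad Z^\bullet=\prod_{b\text{ black}}Z^b .
\]
The factors $Z^b$ commute with each other. Coefficients of this shape appear in the rank
one sum formulas of \cite{JP20,GP21}.

\begin{lemma}\label{lem:black}
\begin{enumerate}
\item[(a)] On $u_k=0$ one has $u_kZ^b=x_kZ^b$. On $u_k=-u_l=v$, with $k<l$, one has
$(u_k+u_l)Z^b=-c_b(v)\,x_kx_lZ^b$.
\item[(b)] In the situation of Lemma \ref{lem:two},
$(Z^\bullet)^{-1}x_PZ^\bullet=\prod_b(1+\Theta_b)\cdot x_P$, where $b$ runs over the black
neighbours of $a$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from $(v+v'+1)/(v+v')=f(-v,v')$ and $v^2f(v,-v)=v(v-\hf)$.

For (b), let $\omega$ act by $x_k\mapsto\omega(u_k)x_k$. We must show that
$\omega(Z^b)=Z^b(1+\Theta_b)$. On the coefficient of $\hat x_I$, this reads
\[
\prod_{k\in I}\omega(u_k)-1=\sum_{k\in I}(\omega(u_k)-1)
\prod_{l\in I\setminus\{k\}}\frac{(u_k-u_l+1)(u_k+u_l)}{(u_k-u_l)(u_k+u_l+1)} .
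\]
The $l$-th factor on the right is the value of $\omega(u_l)$ at $u^2=(u_k+\hf)^2$. So the
identity is the partial fraction expansion of the left side in the variable $u^2$.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{thm:overlap}
Let $\Psi$ be a boundary state and $\mathbf u$ a regular solution of the Bethe equations.
If \eqref{sel} fails, then $\Psi(b_\I)=0$. If it holds, then $\Psi(b_\I)$ is given by
\eqref{ca}.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:unique} we may assume the last two conditions in \eqref{sel}. Then
$x_\I$ has degree $0$. Let $o\in\C^\I$ be the given solution. The blocks are the pairs of
opposite roots at one node, and the single roots equal to $0$ at black nodes. They cover
$\I$ exactly when $\mathbf u$ is symmetric, since the roots at a node are distinct and
$M_a$ is even for white $a$. Put $\e_P=\sum_{j\in P}u_j$. Condition \eqref{commute} holds
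because $\s_{jk}$ is inverted when both roots change sign.

For a white pair, let $c_P=\pm c_a(u)$ with the sign of Lemma \ref{lem:two}, where $u$ is
the first root. For a black pair let $c_P=-c_b(u)$, and for a zero root let $c_P=1$. By
Lemma \ref{lem:black}(a), $Z^\bullet$ is admissible.

Let $\Gamma$ be the monoid of the $\al$ of those chains which have a boundary state and
for which $o$ is regular. It contains the given $\al$, and those of the $V_{a,h}$ for all
but finitely many $h$. Its weights are balanced by Lemma \ref{lem:sym}. We have already
checked condition (1) of Proposition \ref{prop:rigid}. Condition (3) follows from Lemmas
\ref{lem:two} and \ref{lem:black}(b), since $X=(\log\al_a)'(u)$ on $\e_P=0$. Indeed
$\prod_b\Theta_b\cdot x_P$ has degree $0$, and the other terms of
$\prod_b(1+\Theta_b)\cdot x_P$ have negative degree.

For (2), let $I\subset\I_\circ$. The chain $V_{a,h}$ has
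\[
\al_I=\prod_{j\in I,\ a_j=a}\frac{u_j+h/2}{u_j-h/2}.
\]
If $\al_I(o)=1$ for almost all $h$, these roots form a symmetric set of even cardinality.
So if $I$ is not a union of blocks, some $\al_I-1$ is a unit. If $I$ is a union of
blocks, then at $o$
\[
d\al_I=\sum_{P}\frac{h}{h^2/4-u_P^2}\,d\e_P ,
\]
where $P$ runs over the blocks of $I$ at $a$, with roots $\pm u_P$. The coefficients are
linearly independent functions of $h$. If $I$ contains at least two blocks, we therefore
find two functions $\al_I-1$ with independent differentials. This proves (2).

Proposition \ref{prop:rigid} now gives $\Psi(b_\I)=\tr S^Z(\al)$ for an admissible $Z$,
and Proposition \ref{prop:value} computes this at $o$. If $\mathbf u$ is symmetric, the
$d\e_P$ form a basis of the $\iota$-invariant covectors, on which the transpose of $G$ acts
through $H$. Hence $\det H=\det G^+$.
\end{proof}

\begin{theorem}\label{thm:main}
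In the situation of Theorem \ref{thm:overlap}, assume \eqref{sel} and $\det G\neq0$. Then
\eqref{main} holds.
\end{theorem}

\begin{proof}
The left side of \eqref{main} does not change if $\BB(\mathbf u)$ is replaced by $b_\I$.
In Proposition \ref{prop:norm}, the factors $\s_{kj}$ between two different blocks have
product $1$. A pair $(u,-u)$ at the node $a$ contributes
$\big((u-\hf)/(u+\hf)\big)^{\Ca_{aa}/2}$. Since $\det G=\det G^+\det G^-$, Theorem
\ref{thm:overlap} gives $\pm\Sdet G$ times the product over all pairs of
\[
c_a(u)^2\Big(\frac{u+1/2}{u-1/2}\Big)^{\Ca_{aa}/2}=
\begin{cases}u^2(u^2-\frac14)^{-\Ca_{aa}/2}&a\text{ white},\\[2pt]
u^{-2}(u^2-\frac14)^{-1}&a\text{ black}.\end{cases}
\]
This is \eqref{main}.
\end{proof}

Together with Lemma \ref{lem:sym} and Theorem \ref{thm:overlap}, this proves Theorem
\ref{thmA}. In the grading \eqref{psu}, the nodes $2$ and $6$ are black, $\Ca_{44}=2$, and
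$\Ca_{aa}=0$ for odd $a$. This gives Conjecture \ref{conj}.

\section{The superdeterminant under fermionic dualities}\label{s:dual}

In this section the grading is arbitrary, and no spin chain is needed. Let the $\al_c$ be
rational functions with $\al_c(\infty)=1$ and $\al_c(u)\al_c(-u)=1$. In the definition of
regularity, the condition on the $\la_i$ is replaced by $\al_{a_j}(u_j)\ne0,\infty$. Let
$\mathbf u$ be a regular symmetric configuration, and let
$Q_c(x)=\prod_{a_j=c}(x-u_j)$, with $Q_0=Q_N=1$.

Fix a node $a$ with $s_a=-s_{a+1}=\theta$. Write $\al_a=p/q$ with $p,q$ monic and coprime,
and put
\begin{align*}
F_+(x)&=p(x)\,Q_{a-1}(x+\tfrac\theta2)\,Q_{a+1}(x-\tfrac\theta2),\\
F_-(x)&=q(x)\,Q_{a-1}(x-\tfrac\theta2)\,Q_{a+1}(x+\tfrac\theta2),\qquad y=F_+/F_- .
\end{align*}
The Bethe equations at $a$ are $y(u_j)=1$. We assume these, and no others. We also assume
that $F_+-F_-$ has simple roots and degree $\deg F_+-1$. Write
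\[
F_+-F_-=\nu\,Q_a\tilde Q_a
\]
with $\tilde Q_a$ monic. The \emph{dual configuration} $\tilde{\mathbf u}$ has the roots of
$\tilde Q_a$ at $a$, and the roots of $\mathbf u$ elsewhere. It is symmetric. It is taken
in the grading where $s_a$ and $s_{a+1}$ are exchanged, and with
\[
\tilde\al_a=\al_a^{-1},\qquad
\tilde\al_{a\mp1}(u)=\al_{a\mp1}(u)\,\frac{p(u\pm\theta/2)}{q(u\mp\theta/2)},
\]
the other functions being unchanged. We assume that $\tilde{\mathbf u}$ is regular.

\begin{theorem}\label{thm:dual}
If $\det G^-\ne0$, then $\det\tilde G^-\ne0$ and
\[
\Sdet\tilde G=\Sdet G\cdot\begin{cases}
-y'(0)&\text{if }\tilde Q_a(0)=0,\\
1/y'(0)&\text{if }Q_a(0)=0,\\
1&\text{otherwise.}\end{cases}
\]
In the first two cases,
$y'(0)=\nu\,(Q_a\tilde Q_a)'(0)\big/\big(q(0)\,Q_{a-1}(-\frac\theta2)\,Q_{a+1}(\frac\theta2)\big)$.
\end{theorem}

\begin{proof}
Let $\mathbf z$ denote the roots at the nodes other than $a$, and let them vary freely.
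The coefficient $\nu$ does not depend on $\mathbf z$. So the roots of $Q_a$ and
$\tilde Q_a$ continue holomorphically as the roots of $F_+-F_-$. After this substitution,
we claim that $Y_k=\tilde Y_k$ identically in $\mathbf z$, for every $k$ with $a_k\ne a$.

This is clear unless $a_k=a\mp1$. Let $a_k=a-1$ and $z=u_k$. The roots at $a$ contribute
to $Y_k/\tilde Y_k$ the factor
\[
\frac{(Q_a\tilde Q_a)(z+\theta/2)}{(Q_a\tilde Q_a)(z-\theta/2)}
=-\frac{F_+(z+\theta/2)}{F_-(z-\theta/2)}
=\frac{p(z+\theta/2)}{q(z-\theta/2)}
\prod_{\substack{l\ne k\\ a_l=a-1}}\frac{z-u_l+\theta}{z-u_l-\theta}.
\]
The first factor on the right cancels against $\al_{a-1}/\tilde\al_{a-1}$. The product
cancels against the change of $\Ca_{a-1,a-1}$ from $s_{a-1}+\theta$ to $s_{a-1}-\theta$.
The case $a_k=a+1$ is the same, with $-\theta$ in place of $\theta$.

The block of $G$ at the node $a$ is the invertible diagonal matrix
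$G_a=\mathrm{diag}(y'(u_j))$. Its Schur complement is the Jacobian matrix $K$ of the
substituted functions $\log Y_k$ with respect to $\mathbf z$. By the claim, $K$ is also the
Schur complement of $\tilde G_a=\mathrm{diag}(-y'(\tilde u_j))$ in $\tilde G$. All these
matrices commute with the involutions, so
\[
\det G^\pm=\det G_a^\pm\det K^\pm,\qquad\det\tilde G^\pm=\det\tilde G_a^\pm\det K^\pm .
\]
Since $y(x)y(-x)=1$, opposite roots have equal diagonal entries. Hence $\Sdet G_a$ is
$y'(0)$ if $Q_a(0)=0$, and $1$ otherwise. Likewise $\Sdet\tilde G_a$ is $-y'(0)$ if
$\tilde Q_a(0)=0$, and $1$ otherwise. Finally, $y'(0)=(F_+-F_-)'(0)/F_-(0)$ when $0$ is a
root of $F_+-F_-$.
\end{proof}

\end{document}
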